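\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\nb}{\mathfrak N}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\Mto}{\xrightarrow{\rm M}}
\newcommand{\dH}{\mathrm d_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\SCI}{SCI}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
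\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Carpets and the computation of Dirichlet eigenvalues]
{Sierpi\'nski carpets and the computation of Dirichlet eigenvalues on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the weakest topological hypothesis on a bounded planar open set under which Hausdorff
convergence of sets and of their boundaries implies Mosco convergence: no Sierpi\'nski carpet in the
closure of the set may have uncountably many buried points on the boundary.
We then determine the Solvability Complexity Index of the Dirichlet spectrum, computed from point
values of the characteristic function, for every class of bounded domains in $\R^d$, $d\geq2$, that is
invariant under homeomorphisms. The index is always $1$, $2$ or $\infty$, and each case is
characterised topologically. In particular, the carpet condition defines the largest invariant
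class of planar domains which includes the smooth ones and can be treated in one limit.
In dimension three and higher, no such class can be treated in one limit.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the limits of what can be computed about the spectrum $\sigma(\cO)$ of the
Dirichlet Laplacian on a bounded domain $\cO\subset\R^d$, when an algorithm may only test
finitely many points for membership of $\cO$.
R\"osler and Stepanenko \cite{RS} asked for the largest class of domains on which one sequence
of such algorithms converges. They showed that the class of all bounded planar domains is too large, and they
constructed a convergent sequence for the class $\cS_1$ of bounded domains $\cO\subset\R^2$ such that
\begin{equation}\label{eq:RS}
\cO=\intt(\ol\cO),\qquad |\partial\cO|=0,\qquad Q(\partial\cO)>0,\qquad
\#_c\intt(\cO^c)=\#_c(\cO^c)<\infty .
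\end{equation}
Here $Q$ is the infimum of the diameters of the path components and $\#_c$ counts connected components.
Their main theorem \cite[Th.~2.3]{RS} states that, for $\cO\in\cS_1$, bounded open sets $\cO_n$ with locally
connected boundaries converge to $\cO$ in the Mosco sense as soon as
\begin{equation}\label{eq:haus}
\dH(\cO,\cO_n)+\dH(\partial\cO,\partial\cO_n)\to0 .
\end{equation}

A class with one element poses a trivial problem, so a largest class can only be sought among classes
with some closure property. Apart from $|\partial\cO|=0$, which turns out to be unnecessary,
all the conditions in \eqref{eq:RS} are preserved by homeomorphisms of the plane.
We therefore consider \emph{topological classes}, that is, non-empty classes of bounded domains that are invariant
under all homeomorphisms of $\R^d$. For these we settle both the analytical and the computational question.

First, we replace \eqref{eq:RS} by a single condition, which we call being \emph{carpet-free}, and we remove the
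hypothesis on $\partial\cO_n$. No weaker topological condition suffices (cf.\ Theorem~\ref{th:mosco}).
Secondly, we determine the number of successive limits needed to compute the spectrum on an arbitrary
topological class, in any dimension $d\geq2$ (cf.\ Theorem~\ref{th:sci}). There are exactly two mechanisms that make
one limit sufficient, and both are confined to the plane. One is the absence of carpets. The other is a
uniform bound on the number of holes, for which we give a different algorithm.

\subsection*{Organisation of the paper}
The results are stated in Section~\ref{sec:results}, and the classical theorems that we rely on are
listed in Section~\ref{sec:tools}. Section~\ref{sec:mosco} treats Mosco convergence.
Algorithms are constructed in Section~\ref{sec:alg} and the matching lower bounds are proved in
Section~\ref{sec:lower}.

\subsection*{Notation and conventions}
Throughout, $d\geq2$, a domain is a non-empty connected open set, and finite sets count as countable.
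\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, $\nb_r(A):=\{x:\dist(x,A)<r\}$, $\dH$ is the Hausdorff distance
and $\Z_n^d:=(n^{-1}\Z)^d$.
\item For a bounded open set $\cO$, we put
\[
E(\cO):=\R^d\bs\ol\cO,\qquad Z(\cO):=\intt(\ol\cO)\bs\cO,\qquad h(\cO):=\#_c\big(\ol{E(\cO)}\big).
\]
We call $E(\cO)$ the \emph{exterior} and $Z(\cO)$ the \emph{crack set}. Note that $\cO^c$ is the disjoint union
of $\ol{E(\cO)}$ and $Z(\cO)$. The set $\cO$ is \emph{regular} if $Z(\cO)=\emptyset$.
\item Unless stated otherwise, a homeomorphism maps $\R^d$ onto $\R^d$. It is \emph{supported in} $A$ if it
fixes every point of $A^c$. A \emph{copy} of $\cO$ is the image of $\cO$ under a homeomorphism.
\item Functions are real-valued and extended by zero, and $R(u):=\|\nabla u\|_{L^2}^2/\|u\|_{L^2}^2$.
The Dirichlet eigenvalues are $\lambda_1(\cO)\le\lambda_2(\cO)\le\cdots$. We also set
\[
H_0^1(\ol\cO):=\{u\in H^1(\R^d):u=0\text{ a.e.\ on }E(\cO)\},\qquad
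\mu(\cO):=\inf_{0\neq u\in H^1_0(\ol\cO)}R(u).
\]
\end{itemize}

\section{Preliminaries and overview of results}\label{sec:results}

\subsection{Mosco convergence}
We write $\cO_n\Mto\cO$ if every weak limit point in $H^1(\R^d)$ of a sequence $u_n\in H_0^1(\cO_n)$ lies in $H_0^1(\cO)$,
and every element of $H_0^1(\cO)$ is the strong limit of such a sequence.
A bounded open set is \emph{stable} if $H_0^1(\cO)=H_0^1(\ol\cO)$.

\begin{de}
A \emph{(Sierpi\'nski) carpet} is a set $T=\ol{D_0}\bs\bigcup_{j\ge1}D_j\subset\R^2$, where $D_0,D_1,\dots$ are bounded
Jordan domains, the sets $\ol{D_j}$, $j\geq1$, are pairwise disjoint subsets of $D_0$ whose union is dense in $D_0$, and
$\diam D_j\to0$. We call $D_0$ the \emph{outer domain} and the other $D_j$ the \emph{holes}.
The points of $T^\circ:=D_0\bs\bigcup_{j\geq1}\ol{D_j}$ are said to be \emph{buried}.

A bounded open set $\cO\subset\R^2$ is \emph{carpet-free} if $T^\circ\cap\partial\cO$ is countable for
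every carpet $T\subset\ol\cO$.
\end{de}

\begin{theorem}\label{th:mosco}
For a non-empty bounded open set $\cO\subset\R^2$, the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $\cO$ is carpet-free.
\item Every copy of $\cO$ is stable.
\item If $U$ is a copy of $\cO$ and $U_n$ are any bounded open sets with
$\dH(U,U_n)+\dH(\partial U,\partial U_n)\to0$, then $U_n\Mto U$.
\end{enumerate}
If $d\ge3$, no bounded domain $\cO\subset\R^d$ satisfies {\rm(b)} or {\rm(c)}.
\end{theorem}

\subsubsection*{Examples}

\begin{example}\label{ex:free}
Let $E_\delta$ be the union of the components of $E(\cO)$ of diameter at least $\delta$.
If $\partial\cO\bs\bigcup_{\delta>0}\ol{E_\delta}$ is countable, then $\cO$ is carpet-free.
Indeed, if $T\subset\ol\cO$ is a carpet, each component of $E(\cO)$ lies in a hole or outside $\ol{D_0}$.
Only finitely many holes meet $E_\delta$, so $\ol{E_\delta}\cap T^\circ=\emptyset$.

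This covers every regular open set with finitely many exterior components, hence all of $\cS_1$ and all
Jordan domains, whatever the area of the boundary. It also covers the interior of any compact set with connected
complement. An instance is the interior of the Mandelbrot set, to which \cite[Th.~2.3]{RS} does not apply.
\end{example}

\begin{example}[String of beads]\label{ex:beads}
Let $C\subset[0,1]\times\{0\}$ be the middle-thirds Cantor set and let $K$ be the union of $C$ and the
closed discs that have the gaps of $C$ as diameters. Sets of this type are familiar from rational approximation.
Then $\cO:=B_2(0)\bs K$ is a regular domain with $h(\cO)=2$. Removing further small discs from $\ol\cO$, we obtain a carpet
in which all but countably many points of $C$ are buried. So $\cO$ is not carpet-free.
\end{example}

\subsubsection*{Comparison to known results}
Stability goes back to Keldysh \cite{Kel}. Its characterisations by thinness and capacity, and its connection with domain
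perturbation, are classical \cite{Hed,AH,Dan,AD}. In particular, the equivalence of (b) and (c) is essentially known, and the
stability of the sets in Example~\ref{ex:free} can be read off from the thinness criterion.
More recently, Grosjean, Lemenant and Mougenot \cite{GLM} proved stability and Mosco convergence, also for higher order
operators, assuming $|\partial\cO|=0$ and a uniform capacity density condition on the exterior.
Such criteria are metric. For instance, the last one applies to Example~\ref{ex:beads}, although that domain has unstable copies.
What is new in Theorem~\ref{th:mosco} is the exact topological criterion (a), together with the absence of any such criterion for $d\geq3$.
One half of the proof consists in finding a carpet inside a given set. A result of a similar flavour, for Swiss
cheese sets, is due to Feinstein and Heath \cite{FH}.

\subsection{Computational problems and algorithms}
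We use the framework of \cite{Han,BCHNS}, specialised as in \cite{RS}.
Let $\cS$ be a class of bounded domains in $\R^d$. The space $\mathrm{cl}(\C)$ of non-empty closed subsets of $\C$
carries the Attouch--Wets metric, in which $A_n\to A$ if and only if $\dist(\cdot,A_n)\to\dist(\cdot,A)$ locally uniformly.

\begin{de}
A \emph{general algorithm} on $\cS$ is a map $\Gamma:\cS\to\mathrm{cl}(\C)$, together with a finite non-empty \emph{query set}
$F_\Gamma(\cO)\subset\R^d$ for each $\cO\in\cS$, such that for all $\cO,U\in\cS$
\[
\chi_U=\chi_\cO\text{ on }F_\Gamma(\cO)\quad\Longrightarrow\quad F_\Gamma(U)=F_\Gamma(\cO)\text{ and }\Gamma(U)=\Gamma(\cO).
\]
A \emph{tower of height $k$} is a family of general algorithms, indexed by $\N^k$, with
\[
\sigma(\cO)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(\cO)\qquad(\cO\in\cS).
\]
For $k=0$ this means a single exact algorithm. A tower is \emph{arithmetic} if its outputs are finite sets, produced from the indices by a
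Blum--Shub--Smale machine with an oracle for $\chi_\cO$. The \emph{Solvability Complexity Index} $\SCI(\cS)_G$
(resp.\ $\SCI(\cS)_A$) is the least height of a tower (resp.\ of an arithmetic tower), and is $\infty$ if there is none.
\end{de}

\subsection{Computational eigenvalue problem for the Laplacian}

\subsubsection*{Statement of SCI results}

\begin{theorem}\label{th:sci}
Let $\cS$ be any topological class of bounded domains in $\R^d$, $d\geq2$. Then $\SCI(\cS)_G=\SCI(\cS)_A$, and
the common value $\SCI(\cS)$ is as follows.
\begin{enumerate}[label=\rm(\roman*)]
\item If $Z(\cO)$ is uncountable for some $\cO\in\cS$, then $\SCI(\cS)=\infty$.
\item If $Z(\cO)$ is countable for all $\cO\in\cS$, if $d=2$, and if
\[
\text{every }\cO\in\cS\text{ is carpet-free}\qquad\text{or}\qquad\sup_{\cO\in\cS}h(\cO)<\infty,
\]
then $\SCI(\cS)=1$.
\item In all other cases, $\SCI(\cS)=2$.
\end{enumerate}
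\end{theorem}

\begin{cor}\label{cor:largest}
The class $\cS_{\rm cf}$ of bounded carpet-free planar domains contains $\cS_1$ and has index $1$.
Every topological class of index $1$ that contains the smooth bounded planar domains is contained in $\cS_{\rm cf}$.
\end{cor}

\subsubsection*{Discussion of SCI results}
Theorem~\ref{th:sci} and Example~\ref{ex:beads} give the following values, all domains being bounded.
\begin{center}
\begin{tabular}{lc}
Class & SCI\\ \hline
Jordan domains in $\R^2$ & $1$\\
regular domains in $\R^2$ with at most $N$ holes, $N$ fixed & $1$\\
regular domains in $\R^2$ with finitely many holes & $2$\\
copies of the unit ball in $\R^d$, $d\ge3$ & $2$\\
all regular domains in $\R^d$ & $2$\\
simply connected domains in $\R^2$; all domains in $\R^d$ & $\infty$
\end{tabular}
\end{center}
The results of \cite{RS} are that one limit suffices on $\cS_1$, that error control is impossible there, and
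that one limit does not suffice on the class of all bounded planar domains. The later work \cite{RS2} on scattering resonances
makes geometric assumptions similar to \eqref{eq:RS}. Our proof of (i) develops the observation, made in
\cite[Prop.~5.6]{RS}, that a domain may be altered away from a countable set of query points. That observation does not give (iii),
since a regular domain is determined by its rational points. The algorithm for bounded $h$ rests on the continuity theorem of
\v Sver\'ak \cite{Sv}, which was combined with finite elements by Chenais and Zuazua \cite{CZ} in the context of optimal design.
The additional step here is to extract from the samples an approximation with a bounded number of holes.

\section{Analytical and topological tools}\label{sec:tools}

\subsection{Potential theory}
Let $\capa$ denote the $H^1(\R^d)$ capacity. It is countably subadditive and outer regular, and it vanishes on points and, when $d\ge3$, on line
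segments. ``Quasi-everywhere'' (q.e.) means outside a set of capacity zero. We identify $u\in H^1(\R^d)$
with its quasi-continuous representative, which is absolutely continuous on almost every line parallel to an axis.
A set $A\subset\R^2$ is \emph{thin} at $x\notin A$ if $x\notin\ol A$ or if
$\liminf_{A\ni y\to x}w(y)>w(x)$ for some superharmonic $w$. It makes no difference whether $w$ is defined near $x$ or on the whole plane
\cite[Ch.~7]{AG}.

\begin{enumerate}[label=(P\arabic*)]
\item For open $U$, a function $u\in H^1(\R^d)$ lies in $H^1_0(U)$ if and only if $u=0$ q.e.\ on $U^c$ \cite[Th.~9.1.3]{AH}.
Hence open sets that differ by a countable set have the same space $H^1_0$, and $H^1_0(\ol\cO)\subset H^1_0(U)$ if $\ol\cO\subset U$.
\item Every $u\in H^1(\R^2)$ is finely continuous q.e.\ \cite[\S6.4]{AH}. Hence, if $u=0$ a.e.\ on an open set $E$, then
$u=0$ q.e.\ on $E$ and at quasi-every point where $E$ is not thin.
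\item A connected planar set with more than one point is not thin at any point of its closure \cite[Th.~3.8.3]{Ran}.
\item (\v Sver\'ak \cite{Sv}, see also \cite[Ch.~3]{HP}.) Let $U_n$ and $U$ be open subsets of a disc $D\subset\R^2$.
If $\#_c(\ol D\bs U_n)$ is bounded and $\dH(\ol D\bs U_n,\ol D\bs U)\to0$, then $U_n\Mto U$.
\item (Faber--Krahn.) $\lambda_1(U)\geq c_d|U|^{-2/d}$ for bounded open $U\subset\R^d$, where $c_d>0$.
\end{enumerate}

\begin{lemma}\label{lem:cutoff}
Let $0\ne u\in H^1(\R^d)$ and $R(u)<a$. For every open set $G$ of sufficiently small capacity, there is
$0\neq u'\in H^1(\R^d)$ with $R(u')<a$ that vanishes q.e.\ on $G\cup\{u=0\}$.

Consequently, each of the inequalities $\lambda_1(\cO)<a$ and $\mu(\cO)<a$ is preserved by all homeomorphisms that fix
$\ol\cO\bs G$ pointwise, provided $\capa G$ is small enough in terms of $\cO$ and $a$.
\end{lemma}

\begin{proof}
By truncation we may assume that $u$ is bounded. If $\capa G_j\to0$, there are $\psi_j\to0$ in $H^1(\R^d)$ with $0\le\psi_j\le1$ and $\psi_j=1$ on $G_j$.
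Then $u(1-\psi_j)\to u$ in $H^1(\R^d)$, which gives the first claim. For the second, note that such a homeomorphism $\phi$
satisfies $\phi(\cO)^c\subset\cO^c\cup G$ and $E(\phi(\cO))\subset E(\cO)\cup G$.
\end{proof}

\subsection{Homeomorphisms}
Besides the Schoenflies theorem, we use the following.

\begin{enumerate}[label=(T\arabic*)]
\item (Moore \cite{Moo}.) Let $K_j$ be pairwise disjoint continua in a bounded part of $\R^2$, none of which separates the plane.
Suppose that there are finitely many or that $\diam K_j\to0$. Then there is a continuous proper surjection
$\pi:\R^2\to\R^2$ whose fibres are the $K_j$ and the remaining single points.
\item (Whyburn \cite[Th.~3 and its proof]{Why}, see also \cite{Kra}.) Any homeomorphism between the boundaries of the outer domains of two carpets extends
to a homeomorphism between the carpets. Extending it over the holes, we see that two carpets with the same outer domain $D_0$ are
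related by a homeomorphism supported in $D_0$.
\item (Oxtoby--Ulam \cite[Th.~2]{OU}.) Let $B$ be an open cube. A non-atomic Borel measure on $\ol B$ of mass $|B|$, with full support and
vanishing on $\partial B$, has the form $A\mapsto|\phi(A)|$ for a homeomorphism $\phi$ supported in $B$.
An uncountable compact set $C\subset B$ carries a non-atomic measure, to which we may add a small multiple of Lebesgue measure.
Hence $|B\bs\phi(C)|$ can be made arbitrarily small by such a $\phi$.
\item Let $U\subset\R^d$ be a domain. Any finite list of distinct points of $U$ can be sent to any other such list of the same length by a
homeomorphism supported in $U$. Hence finitely many disjoint closed balls in $U$ can be sent into any given non-empty open subset of $U$
by such a homeomorphism (first shrink them towards their centres).
\end{enumerate}

We record two properties of the map $\pi$ in (T1). Since $\pi$ is proper, every neighbourhood of a fibre $\pi^{-1}(p)$ contains the preimage of a
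neighbourhood of $p$. Next, let $P:=\pi(\bigcup_jK_j)$, a countable set, and let $\Delta$ be an open disc or square with $\partial\Delta\cap P=\emptyset$. Then
\begin{equation}\label{eq:jordan}
\pi^{-1}(\Delta)\text{ is a Jordan domain with closure }\pi^{-1}(\ol\Delta).
\end{equation}
Indeed, $\pi$ maps the compact set $\pi^{-1}(\partial\Delta)$ bijectively onto $\partial\Delta$, so this set is a Jordan curve. Its
complement is the disjoint union of the non-empty open sets $\pi^{-1}(\Delta)$ and $\pi^{-1}(\R^2\bs\ol\Delta)$, of which the first is bounded.

\section{Mosco convergence}\label{sec:mosco}

\subsection{Reduction to stability}
The next proposition is essentially known (cf.\ \cite{Dan,GLM}). We include the short proof.

\begin{prop}\label{prop:stable}
A non-empty bounded open set $\cO\subset\R^d$ is stable if and only if $\cO_n\Mto\cO$ for every sequence of bounded open sets satisfying \eqref{eq:haus}.
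\end{prop}

\begin{proof}
Assume \eqref{eq:haus}. A ball whose closure lies in $\cO$ eventually meets $\cO_n$ and misses $\partial\cO_n$, so it eventually lies in $\cO_n$.
Thus each $u\in C_c^\infty(\cO)$ eventually belongs to $H^1_0(\cO_n)$, and the second Mosco condition follows by density.
For every $\eps>0$ we eventually have $\cO_n\subset\nb_\eps(\cO)$, so weak limit points lie in $H^1_0(\ol\cO)$. If $\cO$ is stable, this is the first condition.

Conversely, let $\cO_n$ be $\nb_{1/n}(\cO)$ with a finite $1/n$-dense subset of $\partial\cO$ removed. Then \eqref{eq:haus} holds and
$H^1_0(\ol\cO)\subset H^1_0(\cO_n)$ by (P1). The first Mosco condition, applied to constant sequences, shows that $\cO$ is stable.
\end{proof}

\subsection{From instability to carpets}
The first step is to cover the exterior locally by disjoint continua whose diameters tend to zero.
They are obtained from a level set of a capacitary potential.

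\begin{lemma}\label{lem:continua}
Suppose that the bounded open set $\cO\subset\R^2$ is not stable. Then there exist an open disc $B$, an uncountable compact set
$C_0\subset B\cap\partial\cO$ and continua $K_j$ as in {\rm(T1)} such that
\[
E(\cO)\cap B\subset\bigcup_jK_j\subset\R^2\bs C_0 .
\]
\end{lemma}

\begin{proof}
\textit{Step 1 (Choice of a potential).}
Write $E:=E(\cO)$. By (P1) and (P2), the set of points of $\partial\cO$ at which $E$ is thin has positive capacity, so it is uncountable.
Fix an open disc $D\supset\ol\cO$. For an open disc $B$ with $\ol B\subset D$, let $v_B$ be the capacitary potential of the open set $E\cap B$ in $D$,
that is, the least non-negative superharmonic function on $D$ that is at least $1$ on $E\cap B$. It equals $1$ on $E\cap B$, tends to $0$ at $\partial D$, and is
a quasi-continuous element of $H_0^1(D)$.

If $E$ is thin at $x\in\partial\cO$, there is a non-negative superharmonic function $w$ on $D$ with $w(x)<1$ and with $w\geq1$ on $E$ near $x$.
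So $v_B(x)<1$ for some disc $B\ni x$ with rational centre and radius. By countability, there are $B$ and $t_0<1$ such that $v:=v_B$ satisfies $v\le t_0$
at uncountably many points of $B\cap\partial\cO$. As $v$ is lower semicontinuous, these points include an uncountable compact set $C_0$.

\textit{Step 2 (Choice of a level).}
Let $N_i(s,t)$, $i=1,2$, be the number of points on the line $\{x_i=s\}$ at which $v=t$. Banach's indicatrix formula, applied on almost every line, gives
\[
\int_0^1\!\int_\R(N_1+N_2)(s,t)\,\mathrm ds\,\mathrm dt\le\int_D(|\partial_1v|+|\partial_2v|)<\infty .
\]
Fix $t\in(t_0,1)$ for which the inner integral is finite. The set $\{v\geq t\}$ is relatively compact in $D$, misses $C_0$ and contains the open set $E\cap B$.
So $E\cap B$ is covered by the components of $\{v\ge t\}$ that have more than one point. It remains to check that these components satisfy the hypotheses of (T1).

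\textit{Step 3 (Properties of the components).}
Let $K$ be one of them. By (P3), $v\ge t$ on $\ol K$, so $K$ is compact.
If $W$ were a bounded component of $\R^2\bs K$, the minimum principle would give $v\geq t$ on $W$. Since $K\cup W$ is connected, this is impossible.
Thus $K$ does not separate the plane.

Suppose that a horizontal or vertical line meets $K$, and let $z$ be an extreme point of the intersection. Then $v(z)=t$, since otherwise a disc about $z$ would lie in the
open set $\{v>t\}$ and hence in $K$. So at most $N_i(s,t)$ components meet the line $\{x_i=s\}$. The diameter of a continuum is at most the sum of the lengths of its
projections onto the two axes. Therefore
\[
\sum_K\diam K\le\int_\R(N_1+N_2)(s,t)\,\mathrm ds<\infty. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:carpet}
Every carpet-free bounded open set $\cO\subset\R^2$ is stable.
\end{prop}

\begin{proof}
Suppose that $\cO$ is not stable. Take $B$, $C_0$ and $K_j$ from Lemma~\ref{lem:continua}, and let $\pi$ and $P$ be as in (T1).
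Let $x_0\in C_0$ be a condensation point of $C_0$. The fibre through $x_0$ is a single point, so there is an open disc $\Delta_0$ about $\pi(x_0)$ with
$\partial\Delta_0\cap P=\emptyset$ and $\pi^{-1}(\ol{\Delta_0})\subset B$. Put $D_0:=\pi^{-1}(\Delta_0)$ and choose an uncountable compact set $C\subset C_0\cap D_0$.
Being a subset of $\partial\cO$, it is nowhere dense. Let $P'$ be the union of $P\cap\Delta_0$ and the image under $\pi$ of a countable dense subset of $D_0\bs C$.
Then $P'$ is a countable subset of $\Delta_0\bs\pi(C)$, and we enumerate it.

We construct open discs $\Delta_1,\Delta_2,\dots$ with pairwise disjoint closures in $\Delta_0\bs\pi(C)$ and with boundaries missing $P'$.
At stage $j$, let $p_j$ be the first point of $P'$ outside $\Delta_1\cup\dots\cup\Delta_{j-1}$. It exists because $\pi(C)\subset\ol{P'}$, and it also lies
outside the closures of these discs. Choose $\Delta_j$ centred at $p_j$, with the required properties, and so small that
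$D_j:=\pi^{-1}(\Delta_j)\subset\nb_{1/j}(\pi^{-1}(p_j))$.

The $p_j$ are distinct, so $\diam D_j\to0$. The discs $\Delta_j$, $j\geq 1$, cover $P'$, so the union of their preimages is dense in $D_0$.
By \eqref{eq:jordan}, $T:=\ol{D_0}\bs\bigcup_{j\geq1}D_j$ is a carpet, and $C\subset T^\circ$. Finally, $T$ lies in $B$ and misses every $K_j$, so
it misses $E(\cO)$. Hence $T\subset\ol\cO$ and $\cO$ is not carpet-free.
\end{proof}

\subsection{From carpets to instability}

\begin{lemma}\label{lem:shrink}
Let $T=\ol{D_0}\bs\bigcup_{j\geq1} D_j$ be a carpet, let $C\subset T^\circ$ be compact and let $\eps>0$. Then there is a homeomorphism $\phi$ supported in
$D_0\bs C$ with $\capa\phi(\bigcup_{j\geq1}D_j)<\eps$.
\end{lemma}

\begin{proof}
Apply (T1) to the continua $\ol{D_j}$, $j\geq1$. The open set $D_0\bs C$ is a union of fibres, so $G:=\pi(D_0\bs C)$ is a bounded open set containing $P$.
Translate the dyadic grid so that none of its lines meets $P$, and let $S_1,S_2,\dots$ be the open squares of a Whitney decomposition of $G$ in this grid.
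By \eqref{eq:jordan}, the sets $R_i:=\pi^{-1}(S_i)$ are pairwise disjoint Jordan domains in $D_0\bs C$. Each $\ol{D_j}$ lies in one of them, and
$T\cap\ol{R_i}$ is a carpet with outer domain $R_i$. Every subsequence of $(S_i)$ has a further subsequence shrinking to a point of $\partial G$, and
the fibre over such a point is a singleton. Hence $\diam R_i\to0$.

By successively removing very small discs from $\ol{R_i}$, we obtain a carpet with outer domain $R_i$ whose holes have total capacity less than $2^{-i}\eps$.
By (T2), it is the image of $T\cap\ol{R_i}$ under a homeomorphism $\phi_i$ supported in $R_i$. The $R_i$ are disjoint and $\diam R_i\to0$, so the maps
$\phi_1\circ\dots\circ\phi_i$ and their inverses converge uniformly. The limit is the required homeomorphism.
\end{proof}

\begin{prop}\label{prop:gap}
If the bounded open set $\cO\subset\R^2$ is not carpet-free, then for every $m>0$ it has a copy $\cO'$ with $|\cO'|<m$ and $\mu(\cO')<20$.
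\end{prop}

\begin{proof}
Let $T\subset\ol\cO$ be a carpet for which the Borel set $T^\circ\cap\partial\cO$ is uncountable, and let $C$ be an uncountable compact subset of this set.
We replace $(\cO,T,C)$ by its image under a homeomorphism three times. By the Schoenflies theorem, we may assume that the outer domain is $D_0=(0,1)^2$.
By a radial compression fixing $\ol{D_0}$, we may assume that $|\cO\bs D_0|<m/2$. By (T3), we may assume that $|D_0\bs C|<m/2$.

Now take $\phi$ from Lemma~\ref{lem:shrink} and put $\cO':=\phi(\cO)$. Since $\cO'$ misses $C$ and agrees with $\cO$ outside $D_0$, we have $|\cO'|<m$.
Moreover, $E(\cO')\cap D_0$ lies in the image of the holes, so it has capacity less than $\eps$. As $\lambda_1(D_0)=2\pi^2<20$, there is
$u\in C_c^\infty(D_0)$ with $R(u)<20$. For small $\eps$, Lemma~\ref{lem:cutoff} turns $u$ into an element of $H^1_0(\ol{\cO'})$ with Rayleigh quotient below $20$.
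\end{proof}

\subsection{Proof of Theorem \ref{th:mosco}}
Statements (b) and (c) are equivalent in every dimension by Proposition~\ref{prop:stable}. Copies of carpet-free sets are carpet-free, so (a) implies (b)
by Proposition~\ref{prop:carpet}. If (a) fails, Proposition~\ref{prop:gap} and (P5) yield a copy with $\mu<20<\lambda_1$, which is not stable.
The assertion for $d\geq3$ follows by applying Propositions~\ref{prop:alg-stable} and~\ref{prop:lower3} below, whose proofs do not use it, to the class of copies of $\cO$.\qed

\section{Arithmetic algorithms for the spectral problem}\label{sec:alg}

\subsection{Ritz values on a lattice}
For a finite set $L\subset\Z^d_n$, let $X_n(L)$ be the span of the hat functions
\[
y\mapsto\prod_{i=1}^d(1-n|y_i-x_i|)_+\qquad(x\in L).
\]
The \emph{Ritz values} of $X_n(L)$ are the min-max values of $R$ on this space. They are the roots of $\det(A-\lambda B)$, where the stiffness matrix $A$ and the mass matrix $B$
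have explicit rational entries. Using Sturm's theorem and bisection, finitely many arithmetic operations and comparisons produce from $(n,L)$ a finite set $\Sigma_n(L)$ within Hausdorff
distance $1/n$ of the set of Ritz values. We put $\Sigma_n(\emptyset):=\{0\}$. Our three algorithms differ only in the choice of $L$.

\begin{lemma}\label{lem:ritz}
Let $\cO$ be a bounded domain and let $L_n\subset\Z_n^d$ be uniformly bounded sets. Suppose that
\begin{enumerate}[label=\rm(\alph*)]
\item for each compact $K\subset\cO$, we have $K\cap\Z^d_n\subset L_n$ for all large $n$, and
\item every weak limit point of a sequence $u_n\in X_n(L_n)$ lies in $H^1_0(\cO)$.
\end{enumerate}
Then $\Sigma_n(L_n)\to\sigma(\cO)$.
\end{lemma}

\begin{proof}
Let $\lambda_k^n$ be the $k$-th Ritz value. By (a), the multilinear interpolants of any $u\in C_c^\infty(\cO)$ eventually lie in $X_n(L_n)$, and they converge to $u$ in $H^1$.
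The min-max principle gives $\limsup_n\lambda_k^n\le\lambda_k(\cO)$.
Next, take a subsequence along which $\lambda_k^n$ tends to $\ell:=\liminf_n\lambda_k^n$ and the first $k$ orthonormal Ritz vectors converge weakly in $H^1$ and strongly in $L^2$.
By (b), the limits span a $k$-dimensional subspace of $H^1_0(\cO)$, on which $R\le\ell$. Thus $\lambda_k^n\to\lambda_k(\cO)$ for each $k$.
Since $\lambda_k(\cO)\to\infty$ as $k\to\infty$, Attouch--Wets convergence follows.
\end{proof}

\subsection{Algorithms with one limit}
Let $I_n:=\cO\cap\Z_n^d\cap[-n,n]^d$. This set is found with finitely many queries, and it equals $\cO\cap\Z^d_n$ for large $n$.

\begin{prop}\label{prop:alg-stable}
For every stable bounded domain $\cO\subset\R^d$, we have $\Sigma_n(I_n)\to\sigma(\cO)$.
\end{prop}

\begin{proof}
Condition (a) of Lemma~\ref{lem:ritz} is clear. Elements of $X_n(I_n)$ vanish outside $\nb_{\sqrt d/n}(\cO)$, so their weak limit points lie in $H^1_0(\ol\cO)=H^1_0(\cO)$.
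\end{proof}

On an unstable domain, the lattice may miss parts of the complement that affect the spectrum. If the number of holes is bounded, we can recover these parts
by thickening the sampled complement, at a scale determined by the data.

\begin{prop}\label{prop:alg-holes}
For each $N\in\N$, there is an arithmetic tower of height $1$ on the class of bounded domains $\cO\subset\R^2$ such that $Z(\cO)$ is countable and $h(\cO)\le N$.
\end{prop}

\begin{proof}
In this proof, distances are measured in the maximum norm.

\textit{Step 1 (The algorithm).}
Let $Y_n:=\Z_n^2\bs I_n$. For $r\in\{1/n,2/n,\dots\}$, put $P_n(r):=Y_n+[-r,r]^2$. This is a union of closed lattice squares with bounded complement.
Call a lattice point \emph{$r$-deep} if it is at distance more than $r$ from every point of $I_n$, and let $K_n(r)$ be the union of those components of $P_n(r)$ that contain an $r$-deep point.
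Let $r_n$ be the least $r$ with $\#_cK_n(r)\le N$. It exists because $P_n(r)=\R^2$ for large $r$. Put
\[
U_n:=\R^2\bs K_n(r_n),\qquad L_n:=U_n\cap\Z_n^2,\qquad\Gamma_n(\cO):=\Sigma_n(L_n).
\]
The unbounded component of $P_n(r)$ always belongs to $K_n(r)$, so $L_n$ is finite and is obtained from $I_n$ by a finite computation.
A lattice square in $K_n(r_n)$ has no vertex in $L_n$, hence $X_n(L_n)\subset H^1_0(U_n)$.

\textit{Step 2 ($r_n\to0$).}
Fix $\eps>0$ and let $r:=\lceil\eps n\rceil/n$. For large $n$, every point of $\ol\cO$ is within $\eps$ of $I_n$ and every point of $\ol{E(\cO)}$ is within $\eps$ of $Y_n$.
Then all $r$-deep points lie in $E(\cO)$, and $\ol{E(\cO)}\subset P_n(r)$. Each component of $K_n(r)$ therefore contains a component of $\ol{E(\cO)}$.
Thus $\#_cK_n(r)\le N$ and $r_n\le r$.

\textit{Step 3 (Convergence).}
For large $n$ we have $Y_n\subset\cO^c$, so every point of $U_n^c$ is within $r_n$ of $\cO^c$. Hence each compact subset of $\cO$ eventually lies in $U_n$, which gives condition (a) of Lemma~\ref{lem:ritz}.
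If $\dist(z,\cO)>r_n+1/n$, then a lattice point nearest to $z$ is $r_n$-deep, so $z\notin U_n$. In particular, all $\ol{U_n}$ and $\ol\cO$ lie in one open disc $D$, and $\#_c(\ol D\bs U_n)\le N$.

Every subsequence has a further subsequence along which $\ol D\bs U_n$ converges in the Hausdorff metric, say to $\ol D\bs U$ with $U$ open.
By the previous paragraph, $\cO\subset U\subset\ol\cO$. So $U\bs\cO\subset Z(\cO)$ is countable and $H^1_0(U)=H^1_0(\cO)$ by (P1).
Condition (b) now follows from (P4).
\end{proof}

\subsection{An algorithm with two limits}

\begin{prop}\label{prop:alg-two}
There is an arithmetic tower of height $2$ on the class of bounded domains $\cO\subset\R^d$ with countable crack set.
\end{prop}

\begin{proof}
Let $L_{n,l}$ be the set of $x\in\Z^d_n\cap[-n,n]^d$ such that all points of $2^{-l}\Z^d$ in the cube $x+[-1/n,1/n]^d$ belong to $\cO$, and put $\Gamma_{n,l}(\cO):=\Sigma_n(L_{n,l})$.
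The finite sets $L_{n,l}$ decrease in $l$, so they are eventually equal to a set $L_n$, and $\lim_l\Gamma_{n,l}(\cO)=\Sigma_n(L_n)$.
The sets $L_n$ satisfy condition (a) of Lemma~\ref{lem:ritz}. For $x\in L_n$ the corresponding cube lies in $\ol\cO$, so
$X_n(L_n)\subset H^1_0(\intt\ol\cO)=H^1_0(\cO)$ by (P1). This gives (b).
\end{proof}

\section{Counter-examples}\label{sec:lower}

Throughout this section, $\cS$ is a topological class in $\R^d$. If $(\Gamma_n)$ is a tower of height $1$ on $\cS$, we write
$g_n(U):=\dist(0,\Gamma_n(U))$, so that
\begin{equation}\label{eq:gn}
g_n(U)\to\lambda_1(U)\qquad(U\in\cS).
\end{equation}

\subsection{Uncountable crack sets}

\begin{lemma}\label{lem:queries}
For every general algorithm $\Gamma$ on $\cS$, the set $\bigcup_{U\in\cS}F_\Gamma(U)$ is countable.
\end{lemma}

\begin{proof}
Associate to $U\in\cS$ the cylinder of all functions in $\{0,1\}^{\R^d}$ that agree with $\chi_U$ on $F_\Gamma(U)$.
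By (T4), every $\{0,1\}$-valued function on a finite set is the restriction of $\chi_V$ for some $V\in\cS$. So if the cylinders of $U$ and $U'$ intersect, then
both contain some such $\chi_V$. In that case $F_\Gamma(U)=F_\Gamma(V)=F_\Gamma(U')$ and the cylinders coincide.
Distinct cylinders are thus disjoint. Each has positive measure for the product of the uniform probability measures on $\{0,1\}$, so there are only countably many.
\end{proof}

\begin{prop}\label{prop:infty}
If $Z(\cO)$ is uncountable for some $\cO\in\cS$, then $\SCI(\cS)_G=\infty$.
\end{prop}

\begin{proof}
Choose an open cube $B\subset\ol\cO$ with $B\bs\cO$ uncountable. Note that $\cO\cap B$ is dense in $B$.

\textit{Step 1.} We claim that $\lambda_1(\phi(\cO))\ne\lambda_1(\cO)$ for some $\phi$ supported in $B$.
By (T3), there are $\phi_j$ supported in $B$ with $|B\cap\phi_j(\cO)|\to0$. If the claim fails, the normalised ground states of $\phi_j(\cO)$ are bounded in $H^1_0(\cO\cup B)$.
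A weak limit point $u$ satisfies $\|u\|_{L^2}=1$, $R(u)\le\lambda_1(\cO)$ and $u=0$ a.e.\ on $B$. By (P1), $u\in H^1_0(\cO)$.
So $u$ is a ground state of the connected set $\cO$ that vanishes on $\cO\cap B$, which is impossible.

\textit{Step 2.} Suppose that a tower exists. By Lemma~\ref{lem:queries}, all its query sets lie in one countable set $F$.
For $|v|<1$, the map $\theta_v(x):=x+\dist(x,B^c)v$ is a bi-Lipschitz homeomorphism supported in $B$, with constants tending to $1$ as $v\to0$.
Let $\psi$ be either $\phi$ or the identity. For each $x\in F\cap B$, the set of $v$ with $\theta_v(x)\in\psi(\cO)$ is open and dense in the unit ball.
By Baire's theorem, there are arbitrarily small $v$ such that both $U:=\theta_v^{-1}(\cO)$ and $U':=\theta_v^{-1}(\phi(\cO))$ contain $F\cap B$.
These members of $\cS$ agree outside $B$, so $\chi_U=\chi_{U'}$ on $F$ and the tower has the same limit for both.
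But $\lambda_1(U)\neq\lambda_1(U')$ for small $v$, by Step~1 and a change of variables.
\end{proof}

\subsection{Planar classes with carpets and many holes}
The idea is that no finite amount of information distinguishes a slight deformation of $\cO$ from a thin neighbourhood of $\ol\cO$.
We first show that the class contains such neighbourhoods.

\begin{lemma}\label{lem:outer}
Let $d=2$. Suppose that all members of $\cS$ have countable crack set and that $h$ is unbounded on $\cS$.
Then for every bounded domain $\cO$ and every $\delta>0$, there is $V\in\cS$ with $\ol\cO\subset V\subset\nb_\delta(\cO)$.
\end{lemma}

\begin{proof}
We work on the sphere $S^2=\R^2\cup\{\infty\}$. Every bounded planar domain is exhausted by compact connected sets with smooth boundary. The complement of such a set in $S^2$ consists of finitely
many Jordan domains with disjoint closures. Choose such a set $W\subset\nb_\delta(\cO)$ with $\ol\cO\subset\intt W$, and let $J_0\ni\infty,J_1,\dots,J_k$ be its complementary domains.
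They cover the compact set $A:=S^2\bs\nb_\delta(\cO)$.

Take $U\in\cS$ with $h(U)>k$. More than $k$ components of $\ol{E(U)}$ meet $E(U)$, since if only finitely many do, then these cover $\ol{E(U)}$.
So we can choose $e_0:=\infty$ and $e_1,\dots,e_k\in E(U)$ in distinct components of $\ol{E(U)}\cup\{\infty\}$. Each point of the countable set $Z(U)$ is surrounded by
arbitrarily small circles in $U$, so it is a component of $S^2\bs U$ by itself. Hence the $e_i$ lie in distinct components of $S^2\bs U$.

Along an exhaustion of $U$, the closures of the complementary domains containing $e_i$ decrease to a connected subset of $S^2\bs U$. Therefore some member of the exhaustion
has complementary domains $J_0',\dots,J'_l$, $l\geq k$, with $e_i\in J_i'$ for $i\le k$. Choose discs $J_{k+1},\dots,J_l$ with disjoint closures in $\intt W\bs\ol\cO$.
By the classification of compact planar surfaces and the Schoenflies theorem, there is a homeomorphism $\phi$ of $S^2$ with $\phi(\infty)=\infty$ and $\phi(J_i')=J_i$ for all $i\le l$.
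Then $\ol\cO\subset\phi(U)$. For each $i\le k$, a neighbourhood of $\phi(e_i)$ misses $\phi(U)$. Expand this neighbourhood until it contains the compact set $A\cap J_i$, by a homeomorphism of $S^2$ that is supported in $J_i$ and fixes $\phi(e_i)$.
The resulting copy $V$ of $U$ contains $\ol\cO$ and misses $A$.
\end{proof}

\begin{lemma}\label{lem:finger}
Let $\cO\subset\R^2$ be a bounded domain with $|\cO|<m$ and $\mu(\cO)<a$. Let $F^+\subset\nb_\delta(\cO)$ and $F^-\subset E(\cO)$ be disjoint finite sets.
Then there is a homeomorphism $\theta$, supported in $\nb_{2\delta}(\cO)$ and moving no point by more than $4\delta$, such that $\cO':=\theta(\cO)$ satisfies
\[
F^+\subset\cO',\qquad F^-\subset E(\cO'),\qquad|\cO'|<m,\qquad\mu(\cO')<a .
\]
\end{lemma}

\begin{proof}
For $x\in F^+$, choose a nearest point $p(x)\in\ol\cO$. For each $p\in p(F^+)$, let $S_p$ be the union of the segments $[x,p]$ with $p(x)=p$.
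Then $S_p$ is compact and connected, $S_p\subset B_\delta(p)$ and $S_p\cap\ol\cO=\{p\}$.
These sets are pairwise disjoint. To see this, let $z\in[x,p(x)]\cap[y,p(y)]$ with $x\ne y$, say with $z\neq x$. Then $p(x)$ is the only point of $\ol\cO$ nearest to $z$, while $p(y)$ is such a point, so $p(x)=p(y)$.

Choose a homeomorphism $\zeta$ such that $\zeta(F^-)$ misses $\bigcup_pS_p$. It can be supported in arbitrarily small disjoint discs in $E(\cO)\bs F^+$, centred at the points of $F^-\cap\bigcup_pS_p$.
Let $r<\delta/2$ be so small that the domains $\nb_r(S_p)$ are pairwise disjoint and miss $\zeta(F^-)$. Each of them meets $\cO$. Applying (T4) in each, we obtain a
homeomorphism $\eta$, supported in their union and moving points by at most $3\delta$, with $F^+\subset\eta(\cO)$.

Put $\theta:=\zeta^{-1}\circ\eta$. Then $F^+\subset\theta(\cO)$ and $\theta^{-1}(F^-)=\zeta(F^-)\subset E(\cO)$.
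By taking the discs and then $r$ small, we can ensure that $\theta$ is supported in a set of arbitrarily small measure, and that it fixes all points of $\ol\cO$ outside a prescribed neighbourhood of the finite set $p(F^+)$.
The two inequalities follow, the second by Lemma~\ref{lem:cutoff}.
\end{proof}

\begin{prop}\label{prop:lower2}
If $\cS$ satisfies the hypotheses of Lemma~\ref{lem:outer} and has a member that is not carpet-free, then there is no tower of height $1$ on $\cS$.
\end{prop}

\begin{proof}
Suppose that $(\Gamma_n)$ is such a tower. By (P5), fix $m>0$ such that $|U|\le m$ implies $\lambda_1(U)\geq21$. By Proposition~\ref{prop:gap}, there is $\cO\in\cS$ with $|\cO|<m$ and $\mu(\cO)<20$.
Fix an open disc $B\supset\ol\cO$. The homeomorphisms supported in $B$ form a complete metric space for the distance
$\|\phi-\psi\|_\infty+\|\phi^{-1}-\psi^{-1}\|_\infty$. Let $\mathcal X$ be the closure in this space of the non-empty set
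\[
\mathcal X_0:=\{\phi:|\phi(\cO)|<m\text{ and }\mu(\phi(\cO))<20\}.
\]
If $\phi_j\to\phi$, each point of $\phi(\cO)$ eventually lies in $\phi_j(\cO)$. By Fatou's lemma, $|\phi(\cO)|\le m$ for all $\phi\in\mathcal X$, and so $\lambda_1(\phi(\cO))\geq21$.

We claim that, for each $k$, the set
\[
\mathcal G_k:=\{\phi\in\mathcal X:g_n(\phi(\cO))<20\text{ for some }n\geq k\}
\]
has dense interior in $\mathcal X$. Let $\phi\in\mathcal X_0$, put $U:=\phi(\cO)$ and let $\delta>0$ satisfy $\nb_{2\delta}(U)\subset B$.
By Lemma~\ref{lem:outer}, there is $V\in\cS$ with $\ol U\subset V\subset\nb_\delta(U)$. Then $\lambda_1(V)\le\mu(U)<20$, so $g_n(V)<20$ for some $n\geq k$.
Let $F:=F_{\Gamma_n}(V)$ and apply Lemma~\ref{lem:finger} to $U$, with $F^+:=F\cap V$ and $F^-:=F\bs V$. Then $\psi:=\theta\circ\phi$ belongs to $\mathcal X_0$ and satisfies
\[
\psi^{-1}(F^+)\subset\cO,\qquad\psi^{-1}(F^-)\subset E(\cO).
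\]
These conditions are open in $\psi$ and imply that $\Gamma_n(\psi(\cO))=\Gamma_n(V)$. So $\theta\circ\phi$ is an interior point of $\mathcal G_k$.
Since $\phi^{-1}$ is uniformly continuous, $\theta\circ\phi\to\phi$ as $\delta\to0$. This proves the claim.

By Baire's theorem, some $\phi\in\mathcal X$ lies in every $\mathcal G_k$. Then \eqref{eq:gn} fails for $\phi(\cO)$.
\end{proof}

\subsection{Dimension three and higher}
For $d\geq3$, pieces of the complement can be dragged along thin tubes with almost no increase in $\lambda_1$.
Doing this infinitely often, while avoiding the query points, we can nevertheless remove almost all the volume of the domain.

\begin{prop}\label{prop:lower3}
If $d\ge3$, there is no tower of height $1$ on $\cS$.
\end{prop}

\begin{proof}
Suppose that $(\Gamma_n)$ is such a tower. Fix $\cO\in\cS$ and $a>\lambda_1(\cO)$. By (P5), fix $m>0$ such that $|U|\le m$ implies $\lambda_1(U)>a$.
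For $k\geq0$, we construct a homeomorphism $\phi_k$ and finitely many pairwise disjoint bounded domains, called \emph{$k$-cells}, with union $W_k$. Writing $\cO_k:=\phi_k(\cO)$, we require that
\begin{enumerate}
\item $\lambda_1(\cO_k)<a$ and $|\cO_k\bs W_k|<m$;
\item $Q\bs\cO_k$ is uncountable for every $k$-cell $Q$;
\item if $k\geq1$, then $\diam Q\le2^{-k}$ and $\diam\phi_k^{-1}(Q)\le2^{-k}$ for every $k$-cell $Q$.
\end{enumerate}
Given these, choose $n_k\geq k$ with $g_{n_k}(\cO_k)<a$, and let $F_k$ be the query set of $\Gamma_{n_k}$ at $\cO_k$. We also require that
\begin{enumerate}
\item[(4)] $W_{k+1}\subset W_k\bs F_k$, and $\phi_{k+1}\circ\phi_k^{-1}$ is supported in $W_k\bs F_k$ and maps each $k$-cell onto itself.
\end{enumerate}
We start with the identity and a single $0$-cell, a ball containing $\ol\cO$. Suppose that stage $k$ is complete.

\textit{Step 1 (Spreading the complement).}
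By Vitali's covering theorem, there are finitely many disjoint closed balls $B_i\subset(\cO_k\cap W_k)\bs F_k$, of diameter less than $2^{-k-1}$, with $|\cO_k\bs\bigcup_iB_i|<m$.
Let $B_i^+\supset B_i$ be slightly larger open balls, still disjoint, contained in the same set and of diameter less than $2^{-k-1}$.

For a $k$-cell $Q$, the set $Q':=Q\bs(F_k\cup\bigcup_iB_i)$ is a domain. By (2), it contains infinitely many condensation points of $\cO_k^c$.
For the balls $B_i\subset Q$, choose distinct such points $x_i$, and choose $y_i\in B_i^+\bs B_i$. As $d\geq3$, we can join $x_i$ to $y_i$ by pairwise disjoint polygonal arcs in $Q'$.
Do this in every $k$-cell, and apply (T4) in thin disjoint connected neighbourhoods of the arcs, within the sets $Q'$. We obtain a homeomorphism $\eta$ with $\eta(x_i)=y_i$ for all $i$.
The arcs have measure zero and capacity zero. So if the neighbourhoods are thin enough, Lemma~\ref{lem:cutoff} shows that $\cO':=\eta(\cO_k)$ satisfies
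\[
\lambda_1(\cO')<a,\qquad\Big|\cO'\bs\bigcup_iB_i\Big|<m .
\]
Moreover, $B_i\subset\cO'$ and $B_i^+\bs\cO'$ is uncountable.

\textit{Step 2 (The new cells).}
Let $U_i$ be the component of $\cO'\cap B_i^+$ containing $B_i$. The set $B_i^+\cap\partial U_i$ is disjoint from $\cO'$. It is uncountable, since otherwise $B_i^+\bs\partial U_i$ would be
connected, hence equal to $U_i$, and $B_i^+\bs\cO'$ would be countable. Choose an open ball $b_i\subset B_i^+$, centred at a condensation point of $B_i^+\cap\partial U_i$, so small that
$(\eta\circ\phi_k)^{-1}(b_i)$ has diameter at most $2^{-k-1}$. Since $b_i$ meets $U_i$, (T4) gives a homeomorphism $\theta_i$ supported in $U_i$ with $B_i\subset\theta_i(b_i)$.

Let $\theta$ be the composition of the $\theta_i$, put $\phi_{k+1}:=\theta\circ\eta\circ\phi_k$, and take the sets $\theta(b_i)$ as the $(k+1)$-cells.
The map $\theta$ fixes the complement of $\cO'$ pointwise, so $\cO_{k+1}=\cO'$ and $\theta(b_i)$ contains the uncountable set $b_i\bs\cO'$.
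Since $B_i\subset\theta(b_i)\subset B_i^+$, conditions (1)--(3) hold at stage $k+1$, and (4) holds.

\textit{Step 3 (The limit).}
For $j>k\geq1$, the map $\phi_j\circ\phi_k^{-1}$ is supported in $W_k$ and maps each $k$-cell onto itself. By (3),
\[
\|\phi_j-\phi_k\|_\infty\le2^{-k},\qquad\|\phi_j^{-1}-\phi_k^{-1}\|_\infty\le2^{-k}.
\]
So $\phi_k$ converges to a homeomorphism $\phi$, and $U:=\phi(\cO)\in\cS$ satisfies $U\bs W_k=\cO_k\bs W_k$ for all $k$.
If $y\in\bigcap_kW_k$, then $\dist(\phi_k^{-1}(y),\cO^c)\le2^{-k}$ for $k\geq1$ by (2) and (3), so $y\notin U$. Thus $U$ is the increasing union of the sets $U\bs W_k$.
By (1), $|U|\le m$, and therefore $\lambda_1(U)>a$.
On the other hand, (4) gives $\chi_U=\chi_{\cO_k}$ on $F_k$, so $g_{n_k}(U)=g_{n_k}(\cO_k)<a$ for all $k$. This contradicts \eqref{eq:gn}.
\end{proof}

\subsection{Proof of Theorem \ref{th:sci} and Corollary \ref{cor:largest}}
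Clearly $\SCI(\cS)_G\le\SCI(\cS)_A$. We first check that $\SCI(\cS)_G\neq0$. Let $\Gamma$ be a general algorithm, let $\cO\in\cS$, let $B\supset\ol\cO$ be an open ball and put $B':=B\bs F_\Gamma(\cO)$.
By (T4), a homeomorphism $\theta$ supported in $B'$ maps a finite union of disjoint closed balls, of nearly full measure in $B'$, into $E(\cO)$.
Then $\theta^{-1}(\cO)$ has arbitrarily small measure but yields the same output as $\cO$. By (P5), $\Gamma$ is not exact.

Part (i) is Proposition~\ref{prop:infty}. Part (ii) follows from Propositions~\ref{prop:carpet} and~\ref{prop:alg-stable} in the carpet-free case, and from Proposition~\ref{prop:alg-holes} if $h$ is bounded.
In part (iii), all crack sets are countable, so the upper bound is Proposition~\ref{prop:alg-two}. The lower bound is Proposition~\ref{prop:lower2} if $d=2$ and Proposition~\ref{prop:lower3} if $d\geq3$.

Finally, $\cS_{\rm cf}$ contains $\cS_1$ by Example~\ref{ex:free} and has index $1$ by Propositions~\ref{prop:carpet} and~\ref{prop:alg-stable}.
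Since $h$ is unbounded on the smooth domains, the maximality statement follows from Theorem~\ref{th:sci}.\qed

\end{document}
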